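\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\oN}{\overline{N}}
\newcommand{\oM}{\overline{M}}
\newcommand{\txi}{\widetilde{\xi}}
\newcommand{\mf}{\mathfrak}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\spn}{\mathrm{span}}

\title{Hidden symmetries and the full isometry group of q-map spaces}
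\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cort\'es and Tulli proved that the tree-level q-map space of a projective special real (PSR) manifold $\cH$ of dimension $n-1$ carries a $(3n+6)$-dimensional group $G$ of isometries, which contains the S-duality group $\SL(2,\R)$. We determine all quaternionic isometries for every connected inhomogeneous $\cH$, complete or not. They form the group $(\mathbb{Z}_2\times\Aut(\cH))\ltimes G$, unless $\cH$ belongs to an explicit family built from quadratic maps between spheres. For that family S-duality extends to $\SL(3,\R)$. We also prove a converse of the S-duality theorem: a tree-level c-map space with a hidden Killing field has a quadratic prepotential or is an open subset of a q-map space. Finally, we settle the conjecture of Cort\'es and Tulli describing $G$ through the isometry groups of the fibers over $\cH$. It holds exactly when $n\geq 2$.
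\end{abstract}

\textit{Keywords: quaternionic K\"ahler metrics, isometry groups, q-map spaces, hidden symmetries.}\\

\textit{MSC class: 53C26}
\tableofcontents

\section{Introduction}

The classical hypermultiplet moduli space of type IIB string theory on a Calabi-Yau threefold is a quaternionic K\"ahler (QK) manifold on which S-duality acts as a group $\SL(2,\R)$ of isometries \cite{BGHL}. It is an example of a tree-level q-map space. Such a space $(\oN,g_{\oN})$, of dimension $4n+4$, is obtained from a projective special real (PSR) manifold $\cH\subset\{h=1\}\subset\R^n$, with $h$ a cubic form, by applying the r-map and then the c-map. The c-map produces some isometries by construction, and the remaining ones are called hidden. One generator of S-duality is hidden.

The main theorem of Cort\'es and Tulli \cite[Theorems 3.16 and 3.17]{CT} says that S-duality acts isometrically on every tree-level q-map space. Together with the solvable group $L$ of \cite[Appendix A]{CDJL}, it generates a group $G$ of dimension $3n+6$. Later work constructs groups of isometries for instanton corrected \cite{CT2} and one-loop deformed \cite{CGT} q-map spaces. These results bound the isometry group from below. In the other direction, de Wit, Vanderseypen and Van Proeyen \cite{dWVVP} used supergravity to derive equations for the hidden Killing fields of c-map and q-map spaces, and solved them for the homogeneous spaces classified in \cite{dWVP}. The isometry groups of these homogeneous (Alekseevsky) spaces are the subject of \cite{AC}. As far as we know, the solutions have not been classified outside the homogeneous case.\\

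Our objective is to carry out this classification and to pass from it to the whole isometry group. The plan is as follows.

\begin{itemize}
\item In Section \ref{review} we fix the notation and state the known results that we use.

\item In Section \ref{converse} we write Killing fields as polynomials on the twistor space and prove a converse of the S-duality theorem.

\textbf{Theorem \ref{thmA}}: A tree-level c-map space has a hidden Killing field if and only if its prepotential is quadratic, or a real symplectic transformation identifies it with an open subset of a q-map space.

\item In Section \ref{full} we attach to each quadratic map $\phi:\R^k\to\R^m$ with $|\phi(w)|=|w|^2$ the cubic
\[
h_\phi=x(y_0^2-|\vec y\,|^2)-2y_0|w|^2+2\vec y\cdot\phi(w),
\]
and a class of PSR manifolds which we call spherical. Let $I$ be the group of isometries of $\oN$ that preserve the quaternionic structure. It is the whole isometry group unless $\oN$ is locally symmetric. Our main result is the following.

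\textbf{Theorem \ref{thmB}}: Let $\cH$ be a connected PSR manifold on which $\Aut(\cH)$ is not transitive. If $\cH$ is not spherical, then
\[
I=(\mathbb{Z}_2\times\Aut(\cH))\ltimes G .
\]
If $\cH$ is spherical, then S-duality extends to an isometric action of $\SL(3,\R)$, and
\[
I=\SL(3,\R)\cdot(\Aut(\cH)\ltimes\exp\mf n),
\]
where $\mf n$ is the nilradical of the Lie algebra of $G$.

Theorem \ref{thmC} is the analogous statement for local Killing fields. It implies that a tree-level c-map space with more than two independent hidden Killing fields is locally homogeneous. For homogeneous $\cH$ we do not recompute the known Lie algebra of $I$, but our description of the components of $I$ (Proposition \ref{components}) covers this case too.

\item In Section \ref{fibers} we compute the connected isometry group of each fiber $(L,g_L(p))$ of $\oN\to\cH$. This decides \cite[Conjecture 3.19]{CT}.

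\textbf{Theorem \ref{thmD}}: The equality $G=\bigcap_{p\in\cH}\Iso_0(L,g_L(p))$ holds if and only if $n\geq2$.
\end{itemize}

Several ingredients have predecessors. Proposition \ref{poly} and equation \eqref{eikonal} are twistorial versions of the grading and the conditions in \cite{dWVVP}; we prove them here. Lemma \ref{frame} is a contact analogue of an argument of Hwang and Mok \cite{HM}, who obtain $\C^\times$-actions from prolongations. The commutative algebra and the Peirce decomposition used in Section \ref{between} are classical tools for tube domains, see \cite{Sat}. Cubics of the shape $h_\phi$ arise in circle reductions of six-dimensional supergravity \cite{FMS}, where the condition on $\phi$ is the gauge invariance identity \cite[(2.3)]{GSS}. An $\SL(3,\R)$ symmetry is therefore expected for them on physical grounds. What we add is a proof of this, and of the fact that no other inhomogeneous case occurs.

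\section{Review of c-map and q-map spaces}\label{review}

We use the conventions of \cite{CT}, and the numbering of its arXiv version. Throughout, $n\geq1$, the indices $i,j$ run from $0$ to $n$, and $a,b,c$ run from $1$ to $n$. PSR manifolds and domains are connected.

\subsection{The c-map}

Let $V=\R^{2n+2}$, with coordinates $(\xi^i,\txi_i)$ and symplectic form $\langle u,v\rangle=\widetilde u_iv^i-u^i\widetilde v_i$. The symbol $\perp$ refers to this form. A conical affine special K\"ahler domain $(M,\mf F)$, on which we assume $\xi^0\neq0$, defines the Lagrangian cone
\[
\cC=\{\txi_i=\partial\mf F/\partial\xi^i\}\subset V_\C,\qquad \oM=\cC/\C^\times .
\]
Let $v\in\cC$ lie over $z\in\oM$. The Hermitian form $i\langle u,\overline u\rangle$ is positive on $v$ and negative definite on $T_v\cC\cap\overline v^\perp$. In particular
\begin{equation}\label{transv}
V_\C=T_v\cC\oplus\overline{T_v\cC}.
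\end{equation}
Let $J_z$ be the complex structure on $V$ with $i$-eigenspace $\C v\oplus(\overline{T_v\cC}\cap v^\perp)$. Then $(u,w)_z=\langle J_zu,w\rangle$ is a Euclidean scalar product, which we extend $\C$-bilinearly. The metric $g_{\oM}$ has K\"ahler potential $-\log(i\langle v,\overline v\rangle)$.

The tree-level c-map space is $\oN=\oM\times\R_{>0}\times V\times\R$, with coordinates $(z,\rho,\zeta,\sigma)$. In this notation the metric of \cite[Section 2.3]{CT} reads
\begin{equation}\label{metric}
g_{\oN}=g_{\oM}+\frac{d\rho^2}{4\rho^2}+\frac{(d\zeta,d\zeta)_z}{8\rho}+\frac{\vartheta^2}{64\rho^2},\qquad \vartheta=d\sigma+\langle\zeta,d\zeta\rangle .
\end{equation}
It has the Killing fields
\[
Z=\partial_\sigma,\qquad T_u=\partial_u+\langle\zeta,u\rangle\partial_\sigma\quad(u\in V),\qquad D=\rho\partial_\rho+\tfrac12\zeta\partial_\zeta+\sigma\partial_\sigma ,
\]
which span a solvable algebra $\mf l_2$. We write $P_i$ and $X^i$ for $T_u$ with $u=\partial_{\xi^i}$ and $u=\partial_{\txi_i}$. Let $\aut(M)$ be the algebra of those $B\in\mf{sp}(V)$ that are tangent to $\cC$. Acting on $z$ and $\zeta$, each such $B$ gives a Killing field $X_B$.

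\begin{definition}
A Killing field is \emph{hidden} if it does not belong to $\aut(M)\ltimes\mf l_2$.
\end{definition}

The quaternionic structure is an ideal $\mf{sp}(1)$ of the holonomy algebra, and the latter is $\mf{sp}(n+1)\oplus\mf{sp}(1)$ unless $\oN$ is locally symmetric \cite[Chapters 10 and 14]{Bes}. So all Killing fields preserve the quaternionic structure, and so do all isometries if $\oN$ is not locally symmetric.

\subsection{The q-map and the group \texorpdfstring{$G$}{G}}\label{qreview}

A PSR manifold is an open subset $\cH\subset\{h=1\}$, for a real cubic form $h=\frac16k_{abc}t^at^bt^c$, such that $-\partial^2\log h$ is positive definite on $U=\R_{>0}\cH$. The Hessian of $h$ is then nondegenerate on $U$. For any cubic form $h$ we put, in the order $(\xi^0,\xi^a,\txi_a,\txi_0)$,
\[
Y_h=\{\lambda\,(1,z,-dh_z,h(z))\mid\lambda\in\C^\times,\ z\in\C^n\}.
\]
The q-map space of $\cH$ is the c-map space of the part $\cC\subset Y_h$ where $z\in\R^n+iU$. By nondegeneracy of the Hessian, this cone spans $V_\C$.

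The translations and dilations of $z$ come from elements of $\aut(M)$, with Killing fields $V_a$ and $D_1$. Together with $\mf l_2$ they span the Lie algebra $\mf l$ of a group $L$ that acts simply transitively on the fibers of $\oN\to\cH$. We recall the following facts from \cite[Sections 3.3 and 3.4]{CT}. S-duality is an isometric action of $\SL(2,\R)$ with generators $P_0$, $X_h=D-D_1$ and $X_f$. The group $G$ has Lie algebra
\begin{gather*}
\mf g=\mf l\oplus\R X_f=(\R D'\oplus\mf{sl}(2,\R))\ltimes\mf n,\qquad D'=4D-X_h,\\
\mf n=\mf n_1\oplus\mf n_2\oplus\mf n_3=\spn\{V_a,P_a\}\oplus\spn\{X^a\}\oplus\spn\{X^0,Z\}.
\end{gather*}
Here $\mf n$ is the nilradical, $\mathrm{ad}_{D'}=-j$ on $\mf n_j$, and the nonzero brackets in $\mf n$ are
\begin{equation}\label{nbrackets}
[V_a,P_b]=k_{abc}X^c,\qquad[V_a,X^b]=\delta_a^bX^0,\qquad[P_a,X^b]=-2\delta_a^bZ .
\end{equation}
The group $G$ acts on $\mf n_3$ as $\mathrm{GL}^+(\mf n_3)$. The group $\Aut(\cH)=\{A\in\mathrm{GL}(n,\R)\mid A\cH=\cH\}$ acts by isometries, and $\Aut(\cH)\ltimes G\subset I$. We write $\Aut(h)$ for the linear group preserving $h$, and $\aut(h)$ for its Lie algebra.

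By $\mathbb{Z}_2$ we mean the group generated by the isometry $\epsilon:\zeta\mapsto-\zeta$. It is induced by the automorphism $-1$ of $\cC$, lies in $I$, and acts on $\mf n_3$ as a reflection.

\subsection{The twistor space}

We need two results on the twistor space $\mathcal Z$ and its contact line bundle $\mathcal L$. First, lifting identifies the Killing fields on an open subset of $\oN$ with the real holomorphic contact vector fields over it, and hence with the real holomorphic sections of $\mathcal L$ \cite{Sal,NT,LeB}.

Second, we use the Darboux coordinates of \cite{NPV}; see \cite[Propositions 4.7 and 4.15]{CT}, where the relevant computations are valid for any prepotential. We have $\mathcal Z\cong\oN\times\C P^1$, with fiber coordinate $\mathsf t$. Let $v\in\cC$ be the point over $z$ with $v^0>0$ and $i\langle v,\overline v\rangle=4\rho$. For $\mathsf t\neq0,\infty$, the functions
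\begin{equation}\label{darboux}
\xi=\zeta+\mathsf t^{-1}v-\mathsf t\overline v\in V_\C,\qquad\alpha=\sigma+\langle\xi,\zeta\rangle
\end{equation}
are local holomorphic coordinates, and the real structure conjugates them. The contact form is a constant multiple of $\theta\otimes s$, where $\theta=d\alpha+\langle\xi,d\xi\rangle$ and $s$ is a holomorphic section of $\mathcal L$ with simple zeros along $\mathsf t=0,\infty$. The algebra $\mf l_2$ acts on $(\xi,\alpha)$ by the same formulas as on $(\zeta,\sigma)$.

We identify a Killing field $X$ with its Hamiltonian $f=\theta(X)$. Thus Killing fields are the real holomorphic functions $f$ with at most simple poles along $\mathsf t=0,\infty$. We have $Z=1$, $T_u=2\langle\xi,u\rangle$, $D=\alpha$, and
\begin{equation}\label{brackets}
[Z,f]=\partial_\alpha f,\qquad[T_u,f]=\partial_uf+\langle\xi,u\rangle\partial_\alpha f,\qquad[D,f]=(\tfrac12\xi\partial_\xi+\alpha\partial_\alpha-1)f .
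\end{equation}

\section{S-duality characterizes the q-map}\label{converse}

In this section $\oN$ is any tree-level c-map space, and $\mf k$ is its Lie algebra of Killing fields. We first show that a hidden Killing field makes the prepotential cubic in suitable complex coordinates. We then use the positivity of the metric to make these coordinates real.

\subsection{Killing fields as polynomials}

Give $\xi$ degree $1$ and $\alpha$ degree $2$. Let $\mf k_d\subset\mf k$ consist of the homogeneous polynomials of degree $d+2$, and let $\mf q$ be the space of real quadratic forms on $V$ that vanish on $\cC$.

\begin{proposition}\label{poly}
Every Killing field on a connected open subset of $\oN$ extends to $\oN$, and $\mf k=\bigoplus_{d\geq-2}\mf k_d$. Furthermore:
\begin{itemize}
\item[(a)] $\mf k_0=\R\alpha\oplus\mf q$ and $\mf k_{-2}\oplus\mf k_{-1}\oplus\mf k_0=\aut(M)\ltimes\mf l_2$.
\item[(b)] For a real linear form $\ell$ and a real cubic form $C$ on $V$, we have $\alpha\ell+C\in\mf k_1$ if and only if
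\begin{equation}\label{qlu}
q_{\ell,u}:=\partial_uC+\langle\xi,u\rangle\ell\in\mf q\quad\text{for all }u\in V .
\end{equation}
\item[(c)] $\partial_\alpha$ is injective on $\mf k_d$ for $d\geq1$.
\item[(d)] A polynomial that commutes with all $T_u$ is constant. Hence hidden Killing fields exist if and only if $\mf k_1\neq0$.
\end{itemize}
\end{proposition}

\begin{proof}
The Killing algebra of a connected open subset is finite-dimensional. By Lie's theorem, $Z,T_u\in[\mf l_2,\mf l_2]$ act nilpotently on it. The operators $\mathrm{ad}_{T_u}$ and $\langle\xi,u\rangle\partial_\alpha$ commute, so by \eqref{brackets} high powers of $\partial_\alpha$ and of each $\partial_u$ annihilate any Hamiltonian. It is therefore a real polynomial. The pole condition is real analytic on $\oN$, so it holds everywhere. The grading is the eigenspace decomposition of $\mathrm{ad}_D$.

For (a), the coefficient of $\mathsf t^{-2}$ in a quadratic form $q(\xi)$ is $q(v)$. Since $\cC$ is a Lagrangian cone, $\langle\xi,B\xi\rangle$ vanishes on $\cC$ exactly when $B\in\mf{sp}(V)$ is tangent to $\cC$. The field $X_B$ commutes with $D$ and $Z$, and $[T_u,X_B]=T_{Bu}$. Its Hamiltonian is therefore $\langle\xi,B\xi\rangle$.

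For (b), the coefficients of $\mathsf t^{-2}$ and $\mathsf t^{-3}$ in $\alpha\ell+C$ are $q_{\ell,\zeta}(v)$ and $C(v)=\frac13q_{\ell,v}(v)$. The conditions at $\mathsf t=\infty$ are the conjugate ones.

For (c), differentiating reduces us to a cubic $C(\xi)\in\mf k_1$. By (b), $dC$ vanishes along $\cC$ and $\overline\cC$, so $C$ vanishes on $\cC+\overline\cC$. This set has interior points by \eqref{transv}, so $C=0$. Finally, (d) follows from \eqref{brackets}, because the $T_u$ generate $Z$.
\end{proof}

Put $E=\partial_\alpha\mf k_1\subset V^*$. For $\ell\in E$ there is a unique $f_\ell=\alpha\ell+C_\ell\in\mf k_1$, and we extend $f_\ell$ and $q_{\ell,u}$ complex linearly. The field $X_B$ lifts to $\dot\xi=B\xi$, $\dot\alpha=0$. Hence $E_\C$ is invariant under $\aut(M)_\C$, and $\ell\mapsto C_\ell$ is equivariant. The elements of $\mf q_\C$ vanish on both $\cC$ and $\overline\cC$, and $q\in\mf q_\C$ generates the linear flow
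\begin{equation}\label{flow}
\dot\xi^i=\tfrac12\,\partial q/\partial\txi_i,\qquad\dot{\txi}_i=-\tfrac12\,\partial q/\partial\xi^i .
\end{equation}
For $e\in V_\C$ write $\ell_e=\langle e,\cdot\rangle$, and set
\[
\Sigma=\{e\in V_\C\mid\ell_e\in E_\C,\ q_{\ell_e,e}=0\}.
\]
This is a closed cone, invariant under conjugation and under the flows \eqref{flow}.

\subsection{Cubic frames}

Let $Y$ be the Zariski closure of $\cC$. It is irreducible.

\begin{definition}
A \emph{cubic frame} is a system $(\xi^0,\xi^a,\txi_a,\txi_0)$ of complex linear symplectic coordinates such that $Y\cap\{\xi^0\neq0\}=Y_h$ for a complex cubic form $h$, $\xi^0\in E_\C$, and $H=\mathrm{diag}(3,1,-1,-3)$ belongs to $\aut(M)_\C$. We denote the eigenspaces of $H$ by $W_3,W_1,W_{-1},W_{-3}$, and call $3,1,-1,-3$ the weights of the coordinates.
\end{definition}

\begin{lemma}\label{frame}
Let $v$ be a point of $\cC$ or a smooth point of $Y$, with tangent space $T$, and let $\ell\in E_\C$ satisfy $\ell(v)=1$. Then there is a cubic frame with $W_3=\C v$ and $W_3\oplus W_1=T$. If $\ell=\ell_e$ with $e\in\Sigma$, we can take $\xi^0=\ell$. If $\ell$ and $v$ are real, we can take the frame to be real.
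\end{lemma}

\begin{proof}
Define $H\in\aut(M)_\C$ by $\langle\xi,H\xi\rangle=2q_{\ell,v}$. With $C'''$ the third derivative of $C_\ell$, this means
\begin{equation}\label{Hformula}
\langle u,Hw\rangle=C'''(u,v,w)+\langle u,v\rangle\ell(w)+\langle w,v\rangle\ell(u).
\end{equation}
Along the cone, \eqref{qlu} gives $\frac12C'''(u,\xi,\xi)=\langle u,\xi\rangle\ell(\xi)$. Differentiating at $v$ in the direction $w\in T$ yields $C'''(u,v,w)=\langle u,w\rangle+\langle u,v\rangle\ell(w)$.

Suppose first that $v\in\cC$. Then $T$ is Lagrangian, and $Hw=w+2\ell(w)v$ on $T$. So $H$ is diagonalizable on $T$, with eigenvalues $3$ and $1$ of multiplicities $1$ and $n$. It has the opposite eigenvalues on $V_\C/T\cong T^*$. Choose symplectic coordinates that diagonalize $H$, with $v=(1,0,0,0)$. They can be chosen real if $\ell$ and $v$ are real.

Near $v$ the cone is the graph of $dF$, with $F(\xi^0,\xi^a)$ homogeneous of degree two. The vanishing of $\langle\xi,H\xi\rangle$ says that $3\xi^0\partial_0F+\xi^a\partial_aF=0$. Hence $\xi^a\partial_aF=3F$, and $F=-h(\xi^a)/\xi^0$ for a cubic form $h$. Also $\xi^0$ is a weight component of $\ell$, so it lies in $E_\C$. We have found a cubic frame.

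By \eqref{transv}, a nonzero real linear form does not vanish on $\cC$. So whenever $E\neq0$, the case just treated shows that $Y$ is the closure of some $Y_h$. It is then Lagrangian at all smooth points, and the same proof applies at these points.

If $\ell=\ell_e$ with $e\in\Sigma$, then $C'''(e,u,w)=2\ell(u)\ell(w)$. Now \eqref{Hformula} gives $He=-3e$, so $\ell=\xi^0$.
\end{proof}

\begin{lemma}\label{formulas}
In a cubic frame,
\begin{equation}\label{f0}
f_{\xi^0}=\xi^0(\alpha+\xi^i\txi_i)+2h(\xi^a).
\end{equation}
The quadrics $q_{\xi^0,u}$ for $u=\partial_{\xi^0},\partial_{\xi^a},\partial_{\txi_i}$ are, respectively,
\begin{equation}\label{quadrics}
3\xi^0\txi_0+\xi^a\txi_a,\qquad2(\xi^0\txi_a+\partial_ah),\qquad0 .
\end{equation}
If $\ell\in E_\C$ is a combination of the $\xi^a$, there is a symmetric bilinear form $\beta$ in the variables $\txi=(\txi_a)$ such that
\begin{gather}
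f_\ell=\ell\cdot(\alpha+\xi^i\txi_i)-2\xi^0\beta(\txi,\txi)-4\beta(\txi,dh),\qquad q_\ell:=\ell\,\txi_0-\beta(\txi,\txi)\in\mf q_\C,\label{fl}\\
\beta(dh,dh)=\ell h.\label{eikonal}
\end{gather}
\end{lemma}

\begin{proof}
Write $C_\ell=\ell\,\xi^i\txi_i+C'$. By equivariance $C'$ has the same weight as $\ell$, and by \eqref{qlu} the derivatives $\partial C'/\partial\txi_i$ vanish on $Y_h$.

For $\ell=\xi^0$, the possible monomials are $(\xi^0)^2\txi_0$, $\xi^0\xi^a\txi_b$ and $\xi^a\xi^b\xi^c$. The $\xi^i$ are independent on $Y_h$, so only the last kind occurs. Then \eqref{qlu} with $u=\partial_{\xi^a}$ gives $C'=2h$.

In weight $1$, the possible monomials are $\xi^0\xi^a\txi_0$, $\xi^0\txi_a\txi_b$ and $\xi^a\xi^b\txi_c$. The first kind is again absent. Write the second part as $-2\xi^0\beta(\txi,\txi)$. Since $\xi^0\txi_a=-\partial_ah$ on $Y_h$, the third part must be $-4\beta(\txi,dh)$. Finally $q_{\ell,u}=2q_\ell$ for $u=\partial_{\xi^0}$, and the vanishing of $q_\ell$ on $Y_h$ is \eqref{eikonal}.
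\end{proof}

\begin{remark}\label{Sremark}
The quadrics \eqref{quadrics} vanish on every $Y_h$. So on a q-map space \eqref{f0} is a Killing field, and the standard coordinates form a real cubic frame. The brackets $[D,X_f]=\frac12X_f$ and $[Z,X_f]=\frac12X^0$ of \cite[Proposition 3.10]{CT} show that $f_{\xi^0}=-X_f$.
\end{remark}

\subsection{Existence of a real cubic frame}

In the next three statements we assume that $E\neq0$ and that $\mf F$ is not a quadratic polynomial. Then cubic frames exist, and $h\neq0$ in each of them. Letting $z\to\infty$ in $Y_h$ shows that $W_{-3}\subset Y$, and \eqref{quadrics} shows that $W_{-3}\subset\Sigma$.

\begin{lemma}
The variety $Y$ is invariant under complex conjugation, and it spans $V_\C$.
\end{lemma}

\begin{proof}
Take a cubic frame at a point $v\in\cC$, as in Lemma \ref{frame}. The quadrics \eqref{quadrics} vanish on $\overline\cC$, and they cut out $Y_h$ in $\{\xi^0\neq0\}$. Thus $\overline\cC\subset Y$, unless $\xi^0$ vanishes on $\overline\cC$. In that case the first quadric gives $\xi^i\txi_i=0$ on $\overline\cC$. By \eqref{transv}, near $\overline v$ the cone $\overline\cC$ is a graph $\xi^i=\partial F'/\partial\txi_i$, with $F'$ homogeneous of degree two. Then $2F'=\xi^i\txi_i=0$, so the cone is linear and $\mf F$ is quadratic, which we have excluded. Hence $\overline Y=Y$, and $Y$ spans by \eqref{transv}.
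\end{proof}

\begin{lemma}\label{weil}
Let $e\in\Sigma\setminus\{0\}$, and let $v\in\cC$ lie over $z$. Then
\begin{equation}\label{ee}
(e,e)_z=8\,\ell_e(v)\,\ell_e(\overline v)/(v,\overline v)_z .
\end{equation}
This is nonzero for generic $z$. Whenever it is nonzero, there is a cubic frame with $\xi^0=\ell_e$ and $J_zW_k=W_{-k}$ for all $k$.
\end{lemma}

\begin{proof}
Both $\cC$ and $\overline\cC$ are Zariski dense in $Y$, so $\ell_e(v)\ell_e(\overline v)\neq0$ for generic $v$. By continuity it suffices to treat the points with this property. Take a cubic frame with $\xi^0=\ell_e$, and rescale $v$ and $\overline v$ to points $v_+$ and $v_-$ with $\xi^0=1$. The middle quadrics in \eqref{quadrics} generate the complex translations of $Y_h$. After moving the frame by one of them, we have
\[
v_\pm=(1,\pm t,-dh,\pm h)
\]
for some $t\in\C^n$. Here $h$, $dh$ and the Hessian $h''$ are evaluated at $t$. We find $\langle v_+,v_-\rangle=8h$, so $h\neq0$. Put $\gamma=dh\otimes dh/h-h''$, so that $\gamma t=dh$, and consider the Lagrangian subspaces
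\[
\Lambda_\pm=\{\txi_0=\pm h\,\xi^0,\ \txi_a=\mp\gamma_{ab}\xi^b\}.
\]
By substitution, $\Lambda_+$ contains $v_+$ and the vectors
\[
(0,u,h''u,dh(u))+\frac{dh(u)}{2h}\,v_-,\qquad u\in\C^n .
\]
The latter are tangent to $Y$ at $v_-$, so they fill the $n$-dimensional space $T_{v_-}Y\cap v_+^\perp$. Hence $\Lambda_+$ is the $i$-eigenspace of $J_z$. Replacing $t$ by $-t$ shows that $\Lambda_-$ is the $(-i)$-eigenspace.

The operator $H$ exchanges $\Lambda_+$ and $\Lambda_-$, so it anticommutes with $J_z$. Finally, $e=(0,0,0,1)$ and $J_ze=(i/h,0,0,0)$. Thus $(e,e)_z=-i/h=8/(v_+,v_-)_z$, which is \eqref{ee}.
\end{proof}

\begin{proposition}\label{realcusp}
The cone $\Sigma$ contains a nonzero real vector.
\end{proposition}

\begin{proof}
Fix $z$ such that the quadratic form $(e,e)=(e,e)_z$ does not vanish identically on $\Sigma$, and write $J=J_z$. We use the Hermitian product $(u,\overline w)$ on $V_\C$. Let $e$ maximize $|(e,e)|$ among the unit vectors of $\Sigma$.

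By \eqref{quadrics}, the space $F_e=\{u\mid q_{\ell_e,u}=0\}$ equals $W_{-1}\oplus W_{-3}$ in every cubic frame with $\xi^0=\ell_e$. Also $F_{\overline e}=\overline{F_e}$. Lemma \ref{weil}, applied to $\overline e$, shows that $J\overline e$ is a smooth point of $Y$ with tangent space $J\overline{F_e}$. Since $\ell_e(-J\overline e)=1$, Lemma \ref{frame} gives a cubic frame with $\xi^0=\ell_e$ and
\[
W_3=\C J\overline e,\qquad W_3\oplus W_1=J\overline{F_e},\qquad W_{-1}\oplus W_{-3}=F_e,\qquad W_{-3}=\C e .
\]
As $(u,\overline w)=-\langle u,J\overline w\rangle$, the spaces $W_3\oplus W_1$, $W_{-1}$ and $W_{-3}$ are mutually orthogonal for the Hermitian product. Decompose
\[
\overline e=e_3+e_1+e_{-1}+\mu e .
\]
Then $\mu=(\overline e,\overline e)\neq0$ and $(e_{-1},e)=|e_{-1}|^2$.

The form $\ell=\ell_{e_{-1}}$ is a weight component of $\ell_{\overline e}$, so it lies in $E_\C$. It is a combination of the $\xi^a$. By \eqref{flow} and \eqref{fl}, the flow of $-2q_\ell$ gives a curve $e(\tau)=e+\tau e_{-1}+O(\tau^2)$ in $\Sigma$, for $\tau\in\C$. Along it,
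\[
|e(\tau)|^2=1+O(|\tau|^2),\qquad(e(\tau),e(\tau))=(e,e)+2\tau|e_{-1}|^2+O(\tau^2).
\]
Maximality forces $e_{-1}=0$. Since $\overline e\in\overline Y=Y$, the first quadric in \eqref{quadrics} vanishes at $\overline e$, and so $e_3=0$. Thus $\overline e=e_1+\mu e$.

The closed cone $\Sigma$ is invariant under the flow of $H$, so it contains the whole span of $e_1$ and $e$. In particular it contains $e+\overline e$ and $i(e-\overline e)$, and one of these is nonzero.
\end{proof}

\begin{theorem}\label{thmA}
A tree-level c-map space $\oN$ has a hidden Killing field if and only if one of the following holds:
\begin{itemize}
\item the prepotential $\mf F$ is a quadratic polynomial;
\item an element of $\mathrm{Sp}(V)$ maps $\cC$ onto an open subset of the cone of a q-map space, and hence maps $\oN$ isometrically onto an open subset of that space.
\end{itemize}
\end{theorem}

\begin{proof}
Assume that $E\neq0$ and $\mf F$ is not quadratic, and take a real $e\in\Sigma\setminus\{0\}$. The projection $Y\cap\{\ell_e=1\}\to\{\ell_e=1\}/F_e$ is bijective and commutes with conjugation. So $Y$ has a real smooth point with $\ell_e=1$, and Lemma \ref{frame} gives a real cubic frame with $\xi^0=\ell_e$. The cubic $h$ is real because $\overline Y=Y$.

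Since $(e,e)_z>0$ for all $z$, \eqref{ee} shows that $\cC\subset Y_h$. For $v=(1,z,-dh_z,h(z))\in\cC$ we have $0<i\langle v,\overline v\rangle=8h(\mathrm{Im}\,z)$. Positivity of $g_{\oM}$ then says that $-\partial^2\log h$ is positive definite at $\mathrm{Im}\,z$. The rays through the points $\mathrm{Im}\,z$ therefore define a PSR manifold whose cone contains $\cC$.

Conversely, in the second case $X_f$ is hidden. In the first case $\cC$ is open in a linear space $T$, and we write $\xi=\xi'+\xi''\in T\oplus\overline T$. For any real $\ell$, the real cubic $C=-\langle\xi',\xi''\rangle\,\ell(\xi'-\xi'')$ satisfies \eqref{qlu}.
\end{proof}

\section{The full isometry group of a q-map space}\label{full}

From now on $\oN$ is the q-map space of a PSR manifold $\cH$, and we use the standard cubic frame. We first introduce the exceptional PSR manifolds. We then classify the Lie algebras between $\mf g$ and $\mf k$, and finally treat the components of $I$.

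\subsection{Spherical PSR manifolds}\label{spherical}

Let $k,m\geq0$, and let $\phi:\R^k\to\R^m$ be a homogeneous quadratic map with $|\phi(w)|=|w|^2$. Equivalently, $\phi$ restricts to a map $S^{k-1}\to S^{m-1}$; the Hopf and Veronese maps are examples. Let $\eta=y_0^2-|\vec y\,|^2$ be the Lorentzian form on $\R^{1+m}$, and put $\nu(w)=(|w|^2,\phi(w))$. Then $\eta(\nu,\nu)=0$. On $\R^n=\R\times\R^k\times\R^{1+m}$ we define
\begin{equation}\label{hphi}
h_\phi(x,w,y)=x\,\eta(y,y)-2\eta(y,\nu(w))=x\,\eta(\hat y,\hat y),\qquad\hat y=y-\nu(w)/x .
\end{equation}
Let $U_\phi$ be the set where $x>0$ and $\hat y$ is future timelike, and let $\cH_\phi=U_\phi\cap\{h_\phi=1\}$. Writing $\nu(\cdot,\cdot)$ for the polarization of $\nu$, let $R$ be the group generated by
\[
(x,w,y)\mapsto(\lambda^2x,\lambda w,y),\qquad(x,w,y)\mapsto(x,\,w+xu,\,y+2\nu(w,u)+x\nu(u)),
\]
for $\lambda>0$ and $u\in\R^k$. It preserves $h_\phi$ up to positive factors, and its orbits in $U_\phi$ are the level sets of $\hat y$.

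\begin{lemma}\label{Hphi}
$\cH_\phi$ is a connected component of $\{h_\phi=1\}$ and a complete PSR manifold.
\end{lemma}

\begin{proof}
Every point of $U_\phi$ is equivalent under $R$ to a point $(1,0,y)$. There
\[
-\partial^2\log h_\phi=dx^2+4\eta(y,\nu(dw))-\partial^2\log\eta(y,y),
\]
which is positive definite. The set $\cH_\phi$ is connected and open in $\{h_\phi=1\}$. It is also closed, because $y_0\geq\hat y_0\geq x^{-1/2}$ on it. Closed PSR manifolds are complete \cite{CNS}.
\end{proof}

\begin{definition}
A PSR manifold is \emph{spherical} if, in suitable linear coordinates, $h=h_\phi$ and $U$ is an $R$-invariant subset of $U_\phi$.
\end{definition}

In other words, a spherical PSR manifold is the part of $\cH_\phi$ where $\sqrt x\,\hat y$ lies in a given domain of real hyperbolic $m$-space. The complete ones are the $\cH_\phi$.

\subsection{Lie algebras of Killing fields containing \texorpdfstring{$\mf g$}{g}}\label{between}

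We decompose $\mf q$ by weight. Quadrics of weight $\pm4$ or $\pm6$ are products of linear forms, so no nonzero one vanishes on $\cC$. The weight $2$ part is spanned by the $V_a$. The weight $0$ part is $\R D_1\oplus\aut(h)$, which we identify with $\R\,\mathrm{id}\oplus\aut(h)\subset\mf{gl}(n,\R)$ through its action on $z$.

The weight $-2$ part consists of the quadrics $q_\ell=\ell\,\txi_0-\beta(\txi,\txi)$ for which $(\ell,\beta)$ solves \eqref{eikonal}. Here $\ell$ determines $\beta$, since $t\mapsto dh_t$ is a local diffeomorphism on $U$. By \eqref{brackets}, \eqref{flow} and \eqref{fl},
\begin{equation}\label{qf}
[q_\ell,f_{\xi^0}]=\tfrac12f_\ell,\qquad[P_0,f_\ell]=2q_\ell .
\end{equation}
On $\oM$, the quadric $-2q_\ell$ induces the vector field
\[
\dot z=\Pi_\ell(z,z):=\ell(z)z-2\beta(dh_z),
\]
where $\Pi_\ell$ is symmetric bilinear and $\beta$ is viewed as a map $(\R^n)^*\to\R^n$. For $h=h_\phi$, the pair $\ell=x$, $\beta=\frac14\eta^{-1}$ solves \eqref{eikonal}. In this case
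\begin{equation}\label{Pix}
\Pi_x(z,z)=(x^2,xw,\nu(w)),
\end{equation}
and the maps $\Pi_x(u,\cdot)$, $u\in\R^n$, form the Lie algebra of $R$.

\begin{proposition}\label{classification}
Let $\mf g\subset\mf i\subset\mf k$ be a Lie algebra, and let $\mf c\subset\mf{gl}(n,\R)$ be the weight $0$ part of $\mf i\cap\mf q$. Assume that $\mf c\,p\neq\R^n$ for some $p\in\cH$. Then one of the following holds:
\begin{itemize}
\item[(i)] $\mf i=\mf g+\mf c$;
\item[(ii)] in suitable linear coordinates $h=h_\phi$, $\cH\subset\cH_\phi$, $\mathrm{Lie}(R)\subset\mf c$ and $\mf i=(\mf g+\mf c)\oplus\R q_x\oplus\R f_x$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $D,D_1\in\mf i$, the algebra $\mf i=\bigoplus\mf i_d$ is graded by degree and by weight. Since $\mathrm{id}\in\mf c$, we have $n\geq2$. Let $S\subset(\R^n)^*$ be the space of those $\ell$ with $q_\ell\in\mf i$, or equivalently, by \eqref{qf}, with $f_\ell\in\mf i$. It is $\mf c$-invariant. In Steps 1 to 4 we assume $S\neq0$.\\

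\textit{Step 1: an algebra structure.} Let $\varphi=\log h$. Define a scalar product and a commutative product on $\R^n$ by
\[
g=-\varphi''_p,\qquad g(u\circ v,w)=\tfrac12\varphi'''_p(u,v,w).
\]
The multiplication operators $\mathsf m(u)$ are self-adjoint. By homogeneity, $d\varphi_p=g(p,\cdot)$, $g(p,p)=3$, and $p$ is the unit. For $A\in\R\,\mathrm{id}\oplus\aut(h)$, the function $d\varphi_t(At)$ is a constant $\chi(A)$. Differentiating it once and twice at $p$ gives
\begin{equation}\label{AA}
g(v,Ap)=d\varphi_p(Av),\qquad A+A^*=2\mathsf m(Ap).
\end{equation}

We use $g$ to view $S$ as a subspace of $\R^n$. It is then stable under $A^*$ for all $A\in\mf c$. Let $s\in S$, $\ell=g(s,\cdot)$ and $A_u=\Pi_\ell(u,\cdot)$. Bracketing $q_\ell$ with the translations shows that $A_u\in\mf c$. The derivative of \eqref{eikonal} gives
\[
dh_t(A_ut)=\tfrac12\ell\,\partial_uh+\tfrac32\ell(u)h-\beta(dh,\partial_udh)=\ell(u)h ,
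\]
so $\chi(A_u)=\ell(u)$. By \eqref{AA}, $g(v,A_pu)=g(v,A_up)=d\varphi_p(\Pi_\ell(u,v))$. Hence $A_p$ is self-adjoint, and $g(A_pp,u)=\chi(A_u)=g(s,u)$. The second identity in \eqref{AA} now gives
\begin{equation}\label{ms}
\mathsf m(s)=A_p\in\mf c,\qquad s\circ u=A_up\in\mf c\,p .
\end{equation}
In particular, $S$ is a subalgebra. Fix a vector $u_0\neq0$ that is $g$-orthogonal to $\mf c\,p$. By \eqref{ms},
\begin{equation}\label{u0}
g(u_0,p)=0,\qquad s\circ u_0=0\quad\text{for all }s\in S .
\end{equation}

\textit{Step 2: the Peirce decomposition.} The product on $S$ is nonzero, since $g(s\circ s,p)=|s|^2$. So the cubic form $g(s\circ s,s)$ has a positive maximum on the unit sphere of $S$. By the first and second order conditions, a multiple $c$ of a maximizer satisfies $c\circ c=c$, and $\mathsf m(c)\leq\frac12$ on the orthogonal complement of $c$ in $S$.

Let $U_\lambda$ be the eigenspaces of $\mathsf m(c)$ in $\R^n$. Put $c'=p-c\in U_0$ and $\ell=g(c,\cdot)$. The map $\ell\mapsto\Pi_\ell$ is equivariant under linear maps that rescale $h$, and $\ell\circ\mathsf m(c)=\ell$. Therefore $\Pi_\ell(U_\lambda,U_\mu)\subset U_{\lambda+\mu-1}$.

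Let $u\in U_\lambda$. The $U_\lambda$-component of $A_u(c+c')=\lambda u$ is $A_uc=\lambda u$. Applying $A_u+A_u^*=2\lambda\mathsf m(u)$ to $c$, we obtain
\[
\lambda(2\lambda-1)u=A_u^*c\in U_{2-\lambda}\cap S .
\]
So the eigenvalues lie in $\{0,\frac12,1\}$, and $U_1\subset S$. By the choice of $c$, it follows that $U_1=\R c$. We use coordinates $(x,w,y)$ on $\R c\oplus U_{1/2}\oplus U_0$.\\

\textit{Step 3: the cubic.} If $x,w,y$ are given the degrees $1,\frac12,0$, then $h$ is homogeneous of degree $r=\chi(\mathsf m(c))=|c|^2$. Since $h(xc+c')=x^r$, we have $r\in\{1,2,3\}$. Note that $|c'|^2=3-r$. By \eqref{u0}, $u_0$ lies in $U_0$ and is orthogonal to $c'$.

If $r=3$, then $c=p$ and $U_0=0$, which is impossible. If $r=2$, then $\dim U_0\geq2$, while $y$ enters $h$ only through a term $x^2l(y)$ with $l$ linear. This contradicts the nondegeneracy of the Hessian. So $r=1$ and $\ell=x$.

The part of $h$ containing $x$ is $x\,\eta(y,y)$, for a quadratic form $\eta$ with $\eta(c',c')=1$. As $g=-2\eta+4\eta(c',\cdot)^2$ on $U_0$, the form $\eta$ is Lorentzian. We can thus write
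\[
h=x\,\eta(y,y)-2\eta(y,\nu(w))
\]
with a quadratic map $\nu:U_{1/2}\to U_0$, and $4\eta(c',\nu(w))=g(w,w)$. The degree $2$ part of \eqref{eikonal} reads $\beta'(xy-\nu,xy-\nu)=xh$, for a symmetric form $\beta'$ on $U_0$. Setting $w=0$ gives $\beta'=\eta$, and then setting $x=0$ gives $\eta(\nu,\nu)=0$.

Take $c'$ as the time axis and $\eta(c',\nu(w))$ as $|w|^2$. Then $h=h_\phi$ and $p=(1,0,c')\in\cH_\phi$. By Lemma \ref{Hphi} we have $\cH\subset\cH_\phi$, and by \eqref{Pix} we have $\mathrm{Lie}(R)\subset\mf c$.\\

\textit{Step 4: $S=\R c$.} The function $\varphi$ is even in $w$, and equals $\log x+\log\eta(y,y)$ at $w=0$. Since $\eta(u_0,c')=0$, differentiation gives
\[
\varphi'''_p(u_0,u_0,s)=|u_0|^2g(c',s)\qquad\text{for all }s\in\R^n .
\]
For $s\in S$ the left side vanishes by \eqref{u0}, so $S$ is orthogonal to $c'$. Applying this to $s\circ s$ gives $g(s,s-c\circ s)=0$. Hence $s\in U_1=\R c$.\\

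\textit{Step 5: the positive degrees.} We now know that $S=0$ or $S=\R x$. Let $E_{\mf i}=\partial_\alpha\mf i_1$. Restriction to $Y_h\cap\{\xi^0=1\}$ identifies $E_{\mf i}$ with a graded subspace of $\spn\{1,z^a,\partial_ah,h\}$. It is closed under differentiation, and its linear part is $S$. A quadratic element $\partial_uh$ therefore vanishes if $S=0$, and is a multiple of $x^2$ if $S=\R x$. Since $h_\phi$ has degree one in $x$, it vanishes in both cases. Consequently $h\notin E_{\mf i}$, and $E_{\mf i}=\R\xi^0\oplus S$.

Let $f\in\mf i_2$, and write $\partial_\alpha f=\kappa\alpha+q$ with $q\in\mf q$. For every $u\in V$,
\[
\partial_\alpha[T_u,f]=\kappa\langle\xi,u\rangle+\partial_uq\in E_{\mf i}.
\]
The annihilator of $E_{\mf i}$ has dimension at least $2n>n+1$, so it is not isotropic. Taking $\xi$ and $u$ in it and antisymmetrizing gives $\kappa=0$. Then $q$ is a polynomial in the $\xi^i$ alone that vanishes on $\cC$, so $q=0$. By Proposition \ref{poly}(c) and (d), $\mf i_d=0$ for all $d\geq2$. Thus (i) holds if $S=0$, and (ii) holds otherwise.
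\end{proof}

\begin{lemma}\label{sl3}
In case (ii), $\mf a=\spn\{1,\xi^0,x\}$ is the unique minimal ideal of $\mf i$. There is a subalgebra $\mf s\subset\mf i$, containing the S-duality algebra, which the adjoint action maps isomorphically onto $\mf{sl}(\mf a)$.
\end{lemma}

\begin{proof}
Number the coordinates so that $x=\xi^1$. The space $\mf a=\R\oplus E_{\mf i}$ is invariant under $\mf i_d$ for $d\leq0$. For $\ell\in E_{\mf i}$, formulas \eqref{f0} and \eqref{fl} show that $f_\ell-\ell\cdot(\alpha+\xi^i\txi_i)$ does not involve $\alpha,\txi_0,\txi_1$, and has degree at most one in $(\xi^0,\xi^1)$. By \eqref{brackets}, for $j,j'\in\{0,1\}$,
\[
[X^j,f_\ell]=0,\qquad[P_j,[P_{j'},f_\ell]]\in\spn\{P_0,P_1\}=:\mf s_{-1}.
\]
The first relation shows that $\mf a$ is an ideal. The second, with $\mf i_2=0$, shows that $\mf s=\mf s_{-1}\oplus[\mf s_{-1},\mf i_1]\oplus\mf i_1$ is a subalgebra, of dimension at most $8$. On $\mf a$, the spaces $\mf s_{-1}$ and $\mf i_1$ act as $\mathrm{Hom}(E_{\mf i},\R)$ and $\mathrm{Hom}(\R,E_{\mf i})$. These generate $\mf{sl}(\mf a)$, so $\mf s\cong\mf{sl}(\mf a)$. By Proposition \ref{poly}(d), every nonzero ideal contains $1$, and hence $\mf a$.
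\end{proof}

\subsection{The components of the isometry group}

\begin{proposition}\label{components}
For every PSR manifold $\cH$, the subgroup of $I$ fixing the Killing fields $Z$ and $X^0$ is $\Aut(\cH)\ltimes\exp\mf n$. Moreover $I=I_0\cdot(\mathbb{Z}_2\times\Aut(\cH))$, where $I_0$ is the identity component.
\end{proposition}

\begin{proof}
The group $\Aut(\cH)\ltimes\exp\mf n$ fixes $Z$ and $X^0$. Conversely, let $\Phi\in I$ fix both. By \eqref{metric}, $|Z|=1/(8\rho)$ and $g_{\oN}(Z,\cdot)=|Z|^2\vartheta$. So $\Phi$ preserves $\rho$ and $\vartheta$, and hence the distribution $T\oM=\ker d\rho\cap\ker\vartheta\cap\ker d\vartheta$ and its orthogonal complement. It is therefore the product of a map $\psi$ of $\oM$ and a map of the remaining variables.

The second factor commutes with the flows of $Z$ and $\mathrm{grad}\,\rho$, so it descends to $V$. There it is an isometry from $(\cdot,\cdot)_z$ to $(\cdot,\cdot)_{\psi(z)}$, hence affine, and it preserves $d\vartheta$. We conclude that $\Phi=\gamma\circ\Psi$, where $\gamma$ lies in the Heisenberg group generated by the $T_u$ and
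\[
\Psi(z,\rho,\zeta,\sigma)=(\psi(z),\rho,A\zeta,\sigma),\qquad A\in\mathrm{Sp}(V).
\]
Now $\Psi_*T_u=T_{Au}$, and $\gamma_*T_u-T_u\in\R Z$. As $\Phi$ fixes $X^0$, so do $\Psi$ and $\gamma$. This means that $\xi^0\circ A=\xi^0$ and $\gamma\in\exp\mf n$.

The lift of $\Psi$ to $\mathcal Z$ fixes $Z$, so it preserves $\theta$. From its action on $T_u$ and $D$, it sends $(\xi,\alpha)$ to $(A\xi,\alpha)$. By \eqref{darboux} at $\zeta=0$, the map $A$ sends the conic $\{\mathsf t^{-1}v-\mathsf t\overline v\}$ to the corresponding conic of a point $v'$ over $\psi(z)$. Comparing asymptotes gives $Av\in\C v'\cup\C\overline{v'}$, and the sign of $i\langle v,\overline v\rangle$ excludes the second line. So $A$ preserves $\cC$ and induces $\psi$.

By uniqueness, $A$ preserves $C_{\xi^0}$. On $\{\xi^0=0\}$ this cubic equals $2h$, and the directions in which it is constant form the subspace $\{\xi^i=0\}$. Hence $A$ preserves that subspace, and $\psi(z)=A'z+b$ with $b\in\R^n$ and $A'\in\Aut(\cH)$. Since $\cC$ spans $V_\C$, the map $A$ is determined by $\psi$ and the condition $\xi^0\circ A=\xi^0$. Thus $\Psi\in\Aut(\cH)\ltimes\exp\mf n$.\\

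For the second claim, let $\mf i=\mathrm{Lie}(I)$. We use Vinberg's theorem \cite{Vin}: the maximal subalgebras of a real Lie algebra whose adjoint action is triangularizable over $\R$ are conjugate under inner automorphisms. The solvable algebra $\mf l$ acts on $\mf i$ with real eigenvalues, so it lies in such a subalgebra $\mf b$. After composing a given $\Phi\in I$ with an element of $I_0$, we may assume that $\Phi$ preserves $\mf b$.

There is a $\mf b$-invariant plane in $\mf i$, and we claim that any such plane is $\mf n_3$. Indeed, the $T_u$ and $V_a$ act nilpotently on it. By Proposition \ref{poly}(d) it is spanned by $1$ and a polynomial $f$ for which all $[T_u,f]$ and $[V_a,f]$ are constant. The first condition makes $f$ affine in $\xi$ and independent of $\alpha$. The second makes its linear part a multiple of $\xi^0$.

So $\Phi$ preserves $\mf n_3$. Since $G$ and $\epsilon$ induce all of $\mathrm{GL}(\mf n_3)$, the first claim finishes the proof.
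\end{proof}

\subsection{The main theorems}

\begin{theorem}\label{thmB}
Let $\cH$ be a PSR manifold on which $\Aut(\cH)$ is not transitive. Let $I$ be the group of isometries of its tree-level q-map space that preserve the quaternionic structure.
\begin{itemize}
\item[(a)] If $\cH$ is not spherical, then $I=(\mathbb{Z}_2\times\Aut(\cH))\ltimes G$.
\item[(b)] If $\cH$ is spherical, then S-duality is contained in a subgroup $\SL(3,\R)\subset I$, and
\[
I=\SL(3,\R)\cdot(\Aut(\cH)\ltimes\exp\mf n),\qquad\dim I=3n+8+\dim\Aut(\cH).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mf i=\mathrm{Lie}(I)$, the algebra of complete Killing fields. Then $\mf c=\R\,\mathrm{id}\oplus\mathrm{Lie}(\Aut(\cH))$. Since $\cH$ is connected, some orbit of $\Aut(\cH)$ is not open, so Proposition \ref{classification} applies. In case (ii), $R$ preserves $U$ and $\cH$ is spherical.

Conversely, let $\cH$ be spherical. The flow of \eqref{Pix} is
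\[
(x,w,y)\mapsto\Big(\frac{x}{1-\tau x},\ \frac{w}{1-\tau x},\ y+\frac{\tau\,\nu(w)}{1-\tau x}\Big).
\]
It is defined for all real $\tau$, because $\mathrm{Im}\,x>0$ on $\oM$. Along it, $t=\mathrm{Im}\,z$ solves $\dot t=2\Pi_x(\mathrm{Re}\,z,t)$, so $t$ stays in one $R$-orbit. Hence the flow preserves $\oM$. Being linear in $\zeta$, the Killing field $q_x$ is complete, and we are in case (ii).

In case (i), $I_0$ is the identity component of $\Aut(\cH)\ltimes G$. The involution $\epsilon$ acts on $\mf k_d$ by $(-1)^d$, so it normalizes $G$. It commutes with $\Aut(\cH)$, and it does not lie in $\Aut(\cH)\ltimes G$ since it reverses the orientation of $\mf n_3$. Now (a) follows from Proposition \ref{components}.

In case (ii), the connected subgroup of $I$ with Lie algebra $\mf s$ covers $\SL(\mf a)\cong\SL(3,\R)$. It contains the S-duality group $\SL(2,\R)$, whose fundamental group surjects onto that of $\SL(3,\R)$. So the covering is trivial. By Lemma \ref{sl3}, every $\Phi\in I$ preserves $\mf a$. As $\SL(\mf a)$ is transitive on linearly independent pairs, we can compose $\Phi$ with one of its elements so that it fixes $Z$ and $X^0$. Proposition \ref{components} gives the product formula, and Proposition \ref{classification} gives the dimension.
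\end{proof}

\begin{theorem}\label{thmC}
Assume that $\cH$ is not an open subset of a homogeneous PSR manifold. Then the Killing algebra of any connected open subset of $\oN$ is
\[
\mf k=\begin{cases}(\aut(h)\ltimes\mf g)\oplus\R q_x\oplus\R f_x&\text{if $h$ is linearly equivalent to some $h_\phi$},\\ \aut(h)\ltimes\mf g&\text{otherwise},\end{cases}
\]
and $I=\Iso(\oN,g_{\oN})$.
\end{theorem}

\begin{proof}
For $\mf i=\mf k$ we have $\mf c=\R\,\mathrm{id}\oplus\aut(h)$. If $\mf c\,p=\R^n$ for all $p\in\cH$, then $\cH$ is open in an orbit of the identity component of $\Aut(h)$, and this orbit is a homogeneous PSR manifold. So Proposition \ref{classification} applies. Since $q_x\in\mf k$ whenever $h=h_\phi$, case (ii) occurs exactly for these cubics. In both cases $\mf k$ has a nonzero abelian ideal. Hence $\oN$, being Einstein with negative scalar curvature, is not locally symmetric.
\end{proof}

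\begin{corollary}\label{gap}
If a tree-level c-map space is not locally homogeneous, then $\aut(M)\ltimes\mf l_2$ has codimension at most $2$ in its Killing algebra.
\end{corollary}

\begin{proof}
Quadratic prepotentials and homogeneous PSR manifolds give locally homogeneous c-map spaces \cite{dWVVP}. Now combine Theorems \ref{thmA} and \ref{thmC}.
\end{proof}

\begin{remark}
Both alternatives occur.
\begin{itemize}
\item If $n\geq2$ and the complex projective cubic $\{h=0\}$ is smooth, then $\aut(h)=0$. So $\Iso_0(\oN,g_{\oN})=G$, and the dimension $3n+6$ is attained.
\item Suppose that $\nu(\R^k)$ spans a proper subspace $W\subset\R^{1+m}$ containing a future unit vector $y$. An example is $\phi(w)=(w^2,0)\in\C\times\R^{m-2}$, with $w\in\C$ and $m\geq3$. Grade $\mf c=\R\,\mathrm{id}\oplus\aut(h_\phi)$ by the degrees of Step 3 above. No nonzero component maps the $x$-axis to the $y$-space, since $\partial_uh_\phi\neq0$ for $u\neq0$. The degree zero component acts conformally on the $y$-space and preserves $W$. So for $p=(1,0,y)$ the $y$-components of $\mf c\,p$ lie in $W$, and $\cH_\phi$ is inhomogeneous. The q-map preserves completeness \cite{CHM}, so Theorem \ref{thmB}(b) has complete examples for every $n\geq7$. They attain the bound of Corollary \ref{gap}.
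\end{itemize}
\end{remark}

\section{The isometries of the fibers}\label{fibers}

We identify the fiber of $\oN\to\cH$ over $p$ with $L$, using the base point $o=(ip,1,0,0)$. This gives the left-invariant metric $g_L(p)$. By the formulas of \cite[Section 3.2]{CT}, the action of $G$ on $L$ does not depend on $p$. The stabilizer of $o$ in $G$ is a circle $\mathrm{SO}(2)\subset\SL(2,\R)$, which acts faithfully on $\mf n_3$.

Write $L=\exp\mf n\rtimes L_0$, where $\mf l_0=\spn\{D',X_h,P_0\}$. By \eqref{nbrackets}, each $A\in\Aut(h)$ defines an automorphism of $L$. It acts by $A$ on the $V_a$ and on the $P_a$, contragrediently on the $X^a$, and trivially on $\mf n_3\oplus\mf l_0$. If $Ap=p$, it is an isometry of $g_L(p)$. Let $K_p$ be the identity component of the stabilizer of $p$ in $\Aut(h)$.

\begin{proposition}\label{fiberiso}
If $n\geq2$, then $\Iso_0(L,g_L(p))=K_p\ltimes G$ for every $p\in\cH$.
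\end{proposition}

\begin{proof}
Let $\mf j=\mf l\oplus\mf j_o$ be the Lie algebra of $\Iso_0=\Iso_0(L,g_L(p))$, where $\mf j_o$ is the isotropy algebra. Let $\mf u$ be the nilradical of $\mf j$. With respect to $\spn\{D,D_1\}$, the vectors $P_0,V_a,P_a,X^a,X^0,Z$ of $\mf l$ belong to roots
\begin{equation}\label{roots}
\mu_1,\quad\mu_2,\quad\mu_1+\mu_2,\quad\mu_1+2\mu_2,\quad\mu_1+3\mu_2,\quad2\mu_1+3\mu_2 .
\end{equation}

\textit{Step 1: $0\neq\mf u\subset\mf n$.} By Lie's theorem, the eigenvalues of the solvable algebra $\mf l+\mf u$ on $\mf j$ are linear forms that vanish on $[\mf l,\mf l]+\mf u$. Their restrictions to $\mf l$ include the real roots \eqref{roots}, whose common kernel is $[\mf l,\mf l]$. So an element of $\mf l+\mf u$ that acts semisimply with imaginary eigenvalues is central. A central Killing field that vanishes at $o$ is zero. Thus $(\mf l+\mf u)\cap\mf j_o=0$, and $\mf u\subset\mf l$ for dimension reasons. Being a nilpotent ideal of $\mf g$, the algebra $\mf u$ lies in $\mf n$.

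Suppose that $\mf u=0$, so that $\mf j$ is semisimple. By the same argument, a maximal compactly embedded subalgebra containing $\mf j_o$ meets $\mf l$ trivially, and hence equals $\mf j_o$. So $L$ is a symmetric space of noncompact type. Isometric simply connected completely solvable groups are isomorphic \cite{Ale,GW}, so $\mf l$ is an Iwasawa algebra. By \eqref{roots}, the restricted root system is of type $G_2$, with multiplicity $1$ for the long roots and $n$ for the short roots. But type $G_2$ occurs only for the split and the complex Lie algebra $\mf g_2$, where all multiplicities are equal. This contradicts $n\geq2$.\\

\textit{Step 2: invariant distributions.} The homomorphism $\chi=\log\det\mathrm{Ad}|_{\mf u}$ on $\Iso_0$ vanishes on the compact isotropy group and on $\SL(2,\R)\ltimes\exp\mf n$, while $d\chi(D')\neq0$. It descends to a function on $L$ whose differential is invariant under $\Iso_0$.

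At $o$ the root spaces are orthogonal to each other and to $\spn\{D,D_1\}$. This follows from \eqref{metric}, since $J_{ip}W_k=W_{-k}$ by the proof of Lemma \ref{weil}. Moreover $D'=3\rho\partial_\rho+t^a\partial_{t^a}$ and $X_h=\rho\partial_\rho-t^a\partial_{t^a}$ are orthogonal at $o$, because $|\rho\partial_\rho|^2=\frac14$ and $|t^a\partial_{t^a}|^2=\frac34$.

So the gradient of $\chi$ is the left-invariant field of a nonzero multiple of $D'$, and the Hessian of $\chi$ is a nonzero multiple of $\mathrm{ad}_{D'}$. Therefore $\Iso_0$ preserves the left-invariant distributions defined by $\mf l_0,\mf n_1,\mf n_2,\mf n_3$.\\

\textit{Step 3: the isotropy group.} The isotropy group $K\subset\Iso_0$ of $o$ is connected, since $L$ is simply connected. By Step 2, each $\Phi\in K$ preserves the foliations by cosets of $\exp\mf n$ and of $L_0$. Hence $\Phi(\gamma l)=\Phi(\gamma)\Phi(l)$ for $\gamma\in\exp\mf n$ and $l\in L_0$. An isometry of a simply connected nilpotent group with left-invariant metric that fixes the identity is an automorphism \cite{Wil}. So $K$ normalizes $\exp\mf n$ and acts on $\mf n$ by graded orthogonal automorphisms. It follows that $K=\mathrm{SO}(2)\ltimes K'$, where $K'$ is connected and acts trivially on $\mf n_3$.

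Let $\Phi\in K'$. It preserves the Gram matrix of the Killing fields $Z$ and $X^0$. This matrix separates the points of $L_0$, because $L_0$ acts faithfully on $\mf n_3$ by triangular matrices with positive diagonal. So $\Phi$ is the identity on $L_0$.

By \eqref{nbrackets}, the bracket identifies $\mf n_1$ with $\mathrm{Hom}(\mf n_2,\mf n_3)$. Thus $\Phi$ acts by a single matrix $A$ on the $V_a$ and on the $P_a$, and contragrediently on the $X^a$. The first relation in \eqref{nbrackets} gives $A\in\Aut(h)$. The scalar products of the $V_a$ show that $A$ is orthogonal for $-\partial^2\log h$ at $p$. By \eqref{AA}, a skew-symmetric element $B$ of $\aut(h)$ satisfies $\mathsf m(Bp)=0$, that is, $Bp=0$. As $K'$ is connected, $K'=K_p$.

Hence $\Iso_0=LK=K_p\,G$. The group $\Aut(h)$ normalizes $G$, as in \cite[Corollary 3.20]{CT}. It meets $G$ trivially, since it fixes $o$ and acts trivially on $\mf n_3$.
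\end{proof}

\begin{theorem}\label{thmD}
The equality $G=\bigcap_{p\in\cH}\Iso_0(L,g_L(p))$ holds if and only if $n\geq2$.
\end{theorem}

\begin{proof}
For $n\geq2$, Proposition \ref{fiberiso} and the equality $\Aut(h)\cap G=\{1\}$ show that the intersection is $(\bigcap_pK_p)\ltimes G$. The first factor is trivial, since $\cH$ spans $\R^n$. For $n=1$, the manifold $\cH$ is a point and the only fiber is $\oN=G_{2(2)}/\mathrm{SO}(4)$ \cite{dWVVP}. Its isometry group has dimension $14$, whereas $\dim G=9$.
\end{proof}

\section{Outlook}

Theorem \ref{thmB} reduces the enumeration of the inhomogeneous q-map spaces with enlarged S-duality to that of the quadratic maps between spheres. The latter contains the Hurwitz problem on compositions of quadratic forms, and we do not address it. Our results also concern only the tree-level metric. In view of \cite{CT2}, it is natural to ask which instanton corrections of the q-map space of $\cH_\phi$ preserve an arithmetic subgroup of $\SL(3,\R)$.

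\end{document}
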